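\documentclass{amsart}
\usepackage{latexsym, amssymb, amsmath, mathrsfs, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\gS}{g_{\mathbb S}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}

\title[An explicit gap theorem on the four-sphere]{An explicit gap theorem for positive Einstein metrics\\ on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a positive Einstein metric $g$ on $S^4$ with
$$ Y(S^4,[g]) \geq \frac47\, Y(S^4,[\gS]) $$
is a rescaling of the round metric $\gS$, up to isometry. Gursky obtained this conclusion with $1/\sqrt3$ in place of $4/7$, and Akutagawa, Endo and Seshadri lowered his threshold by an unspecified amount. Our theorem holds on every $\mathbb Z_2$-homology $4$-sphere. It comes from a second gap for the self-dual Weyl curvature: on a closed oriented positive Einstein $4$-manifold, $\int |W^+|^2 \leq \frac{33}{32}\int R^2/24$ implies that $W^+$ is parallel. The constant $33/32$ in this statement cannot be raised to $1.061$.
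\end{abstract}

\maketitle

\section{Introduction and main results}

A Riemannian metric $g$ is called {\it positive Einstein} if ${\rm Ric}_g = \lambda g$ for a constant $\lambda > 0$. The basic example is the metric $\gS$ of constant curvature $1$ on $S^n$. In higher dimensions it can be far from unique: B\"ohm \cite{Bohm} found infinitely many homothety classes of positive Einstein metrics on each of $S^5, \dots, S^9$.

On $S^4$ the uniqueness question is open. It has recently been answered under additional hypotheses. An Einstein metric on $S^4$ is round if it has an effective isometric $T^2$-action \cite{BL}, \cite{ChD}, \cite{LS}, or if it has positive sectional curvature \cite{GM-2} (see also \cite{OAI}). With no assumption on symmetry or on pointwise curvature, one has the following gap theorem for the Yamabe constant $Y(S^4,[g])$ of the conformal class $[g]$.

\begin{thm}[Gursky \cite{G}, Akutagawa--Endo--Seshadri \cite{AES}]\label{Known}
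For some $\varepsilon_0 > 0$, every positive Einstein metric $g$ on $S^4$ with
$$ Y(S^4,[g]) > \frac{1}{\sqrt3}\,Y(S^4,[\gS]) - \varepsilon_0 $$
is homothetic to $\gS$.
\end{thm}

Gursky treated the range $Y(S^4,[g]) \geq \frac1{\sqrt3}Y(S^4,[\gS])$. The number $\varepsilon_0$ is produced in \cite{AES} by a compactness argument, which gives no lower bound for it. To our knowledge, no explicit threshold below Gursky's has been obtained; compare the account in \cite[\S\,1]{GM-1}. Our main result provides one, and it does not depend on the standard smooth structure of $S^4$.

\begin{thm}\label{MainThm1}
Let $M$ be $S^4$ or, more generally, any closed smooth $4$-manifold with the $\mathbb Z_2$-homology of $S^4$. If a positive Einstein metric $g$ on $M$ satisfies
$$ Y(M,[g]) \geq \frac47\, Y(S^4,[\gS]), $$
then $(M,g)$ is homothetic to $(S^4,\gS)$.
\end{thm}

Since $Y(S^4,[\gS]) = 8\sqrt6\pi$, Theorem\,\ref{Known} therefore holds with
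$$ \varepsilon_0 = 8\sqrt2\pi - \tfrac{32}{7}\sqrt6\pi = 0.364\ldots. $$
In terms of the Weyl tensor, the hypothesis of Theorem\,\ref{MainThm1} reads $\int_M |W_g|^2 d\mu_g \leq \frac{528}{49}\pi^2$. In terms of the volume $V_g$, with ${\rm Ric}_g = 3g$, it reads $V_g \geq \frac{16}{49}V_{\gS}$. An analogous statement holds on $\mathbb{CP}^2$, with the same constant $4/7$ (Remark\,\ref{CP2}).

Behind Gursky's theorem is the following inequality \cite{G}, \cite{GL}. On a closed oriented positive Einstein $4$-manifold with scalar curvature $R_g$ and $W_g^+ \not\equiv 0$,
$$ \int_M |W_g^+|^2 d\mu_g \geq \int_M \frac{R_g^2}{24}\,d\mu_g, $$
and equality holds exactly when $W_g^+$ is parallel. We show that there is a second gap above the case of equality, with no hypothesis on the topology or the volume.

\begin{thm}\label{MainThm2}
Let $(M,g)$ be a closed oriented positive Einstein $4$-manifold such that
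\begin{equation}\label{Pinch}
\int_M |W_g^+|^2 d\mu_g \leq \frac{33}{32}\int_M \frac{R_g^2}{24}\,d\mu_g.
\end{equation}
Then either $W_g^+ \equiv 0$, or $g$ is K\"ahler--Einstein on $M$ or on a double cover of $M$, compatibly with the orientation.
\end{thm}

For the Chen--LeBrun--Weber metric \cite{CLW}, the ratio of the two integrals in (\ref{Pinch}) is $1.0608\ldots$. The width $1/32$ of the gap in Theorem\,\ref{MainThm2} is thus more than half of the best possible width.

Both theorems are deduced from the next proposition, which converts (\ref{Pinch}) into pointwise information.

\begin{prop}\label{MainProp}
Let $(M,g)$ be a closed oriented positive Einstein $4$-manifold which satisfies $(\ref{Pinch})$ and has $W_g^+ \not\equiv 0$. Then the largest eigenvalue of $W_g^+ : \Lambda^+ \to \Lambda^+$ is simple at every point of $M$.
\end{prop}

\noindent {\bf Remark:} The quotient of $S^2 \times S^2$ by the simultaneous antipodal map is an Einstein rational homology sphere, and its Yamabe constant is exactly $\frac1{\sqrt3}Y(S^4,[\gS])$. So $\mathbb Z_2$ cannot be replaced by $\mathbb Q$ in Theorem\,\ref{MainThm1}, and an argument which passes Gursky's threshold has to detect double covers. Proposition\,\ref{MainProp} does this by producing a line subbundle of $\Lambda^+$.

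\vspace{2mm}

The proof of Proposition\,\ref{MainProp} uses neither Theorem\,\ref{Known} nor the convergence theory of Einstein metrics. We pass to a conformal metric $h = w^2g$ whose scalar curvature is a prescribed function of the eigenvalues of $Q = w^{-3}W_g^+$, and we estimate an $H^1$-norm of $\nabla^hQ$ in two ways. A Bochner formula for $\nabla^h Q$ and (\ref{Pinch}) bound it from above. If the two largest eigenvalues of $Q$ meet at some point, a sharp estimate for the conformal Laplacian bounds it from below. The two bounds are incompatible.

Several ingredients come from earlier work. Choosing the conformal metric so that its scalar curvature is tied to $W^+$ is Gursky's idea \cite{G}. The weighted tensor $Q$ and its Weitzenb\"ock formula are used as in LeBrun \cite{LeBrun-3}. The passage from a simple largest eigenvalue to a K\"ahler metric is due to Catino and Dameno \cite{CD}, who extended results of Derdzi\'nski \cite{Der}, Wu \cite{Wu} and LeBrun \cite{LeBrun-3}.

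Notation is fixed in $\S$\,2, where Theorems\,\ref{MainThm1} and \ref{MainThm2} are derived from Proposition\,\ref{MainProp}. The two estimates just mentioned are established in $\S$\,3, and they are combined in $\S$\,4 to prove the proposition.

\section{Preliminaries and proofs of Theorems 1.2 and 1.3}

All manifolds are connected. From now on, $(M,g)$ is a closed oriented Einstein $4$-manifold, scaled so that ${\rm Ric}_g = 3g$, and $V = V_g$ is its volume. Thus $\int_M \frac{R_g^2}{24}d\mu_g = 6V$. We regard $W^\pm$ as trace-free symmetric endomorphisms of $\Lambda^\pm$, with $|W^\pm|^2 = {\rm tr}\,(W^\pm)^2$. We write $E$ for the trace-free Ricci tensor, with its usual tensor norm, and $\Delta = -\nabla^*\nabla$.

The Yamabe constant $Y(M,[g])$ is the infimum of $V_h^{-1/2}\int_M R_h\,d\mu_h$ over $h \in [g]$. By Obata's theorem \cite{Obata} and the solution of the Yamabe problem, $g$ attains this infimum, so
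$$ Y(M,[g]) = 12\sqrt V. $$
The Chern--Gauss--Bonnet and signature formulas give (cf.\,\cite{Besse})
\begin{equation}\label{GB}
4\pi^2(2\chi(M) \pm 3\tau(M)) = 2\int_M |W_g^\pm|^2 d\mu_g + 6V.
\end{equation}

For a positive function $w$, put
$$ h = w^2g, \qquad \rho = \frac{R_h}{12} = \frac12\,w^{-3}(-\Delta_g w + 2w), \qquad Q = w^{-3}W_g^+. $$
Here $Q$ is an endomorphism of $\Lambda^+$, and $W_h^+ = wQ$. {\it Unless $g$ is indicated, derivatives, norms, curvatures and integrals refer to $h$.} We set
$$ \cL = -\Delta + 2\rho, \qquad \cH(f) = \int_M (|\nabla f|^2 + 2\rho f^2). $$
The value of the Yamabe constant is equivalent to the Sobolev inequality
\begin{equation}\label{Sob}
2\sqrt V\,\|f\|_{L^4}^2 \leq \cH(f).
\end{equation}
The Chern--Gauss--Bonnet formula shows that $\int_M(\frac1{24}R^2 - \frac12|E|^2)$ is conformally invariant. Hence, if $\eta \geq 0$ is defined by the first equality below, the second one holds:
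\begin{equation}\label{Eta}
\int_M |E|^2 = 12V\eta^2, \qquad \int_M \rho^2 = V(1+\eta^2).
\end{equation}

The tensor $W_g^+$ is divergence-free for $g$. By the conformal covariance of this equation, $Q$ is divergence-free for $h$, and it satisfies the Weitzenb\"ock formula
\begin{equation}\label{Weitz}
\Delta Q = S, \qquad S := 6\rho\,Q - 6w\,Q^2 + 2w|Q|^2 I
\end{equation}
(see \cite{LeBrun-3}, or \cite[\S\,2]{CD}). Let $q_1 \geq q_2 \geq q_3$ be the eigenvalues of $Q$, and let $S_k = 6\rho q_k - 6wq_k^2 + 2w|Q|^2$ be the corresponding eigenvalues of $S$. Both triples have sum zero, and
\begin{equation}\label{Diff}
S_i - S_j = 6(q_i - q_j)(\rho + wq_k) \qquad \mbox{for } \{i,j,k\} = \{1,2,3\}.
\end{equation}

The following is \cite[Theorem\,1.1]{CD}. We include a short version of the proof, in the present notation, to keep the paper self-contained.

\begin{thm}[Catino--Dameno \cite{CD}]\label{Simple}
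Suppose that the largest eigenvalue $\lambda_1$ of $W_g^+$ is everywhere simple. Then $\lambda_1^{2/3}g$ is K\"ahler on $M$ or on a double cover of $M$, with self-dual K\"ahler form.
\end{thm}

\begin{proof}
The function $\lambda_1$ is smooth and positive. Take $w = \lambda_1^{1/3}$, so that $q_1 \equiv 1$. On a cover of degree at most two there is a self-dual form $\omega$ with $Q\omega = \omega$ and $|\omega|^2 = 2$. At a given point, complete $\omega$ to an orthogonal eigenbasis $\omega, \omega_2, \omega_3$ of forms of equal length. Write $\nabla\omega = \theta_2\otimes\omega_2 + \theta_3\otimes\omega_3$ and $\xi_k = \iota_{\theta_k}\omega_k$. Then $|\xi_k| = |\theta_k|$ and $\delta\omega = -\xi_2 - \xi_3$.

Differentiating $Q\omega = \omega$ gives $(\nabla Q)\omega = \sum_{k=2,3}(1-q_k)\,\theta_k\otimes\omega_k$. As $Q$ is divergence-free, $(1-q_2)\xi_2 + (1-q_3)\xi_3 = 0$. Since $q_2 + q_3 = -1$, it follows that
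$$ \Theta := (1-q_2)|\xi_2|^2 + (1-q_3)|\xi_3|^2 = -3\langle\xi_2,\xi_3\rangle. $$
Applying $\Delta$ to $Q\omega = \omega$ and pairing with $\omega$, we find
$$ -2\Theta = S_1 = 6\rho - 3w + w(q_2-q_3)^2. $$
On the other hand, the formula $(d+\delta)^2 = \nabla^*\nabla - 2W^+ + \frac R3$ on $\Lambda^+$ gives
$$ \int 2|\xi_2+\xi_3|^2 = \int\big(2|\xi_2|^2 + 2|\xi_3|^2 + 8\rho - 4w\big), $$
that is, $\int(6\rho - 3w) = -\int\Theta$. Hence $\int(\Theta + w(q_2-q_3)^2) = 0$. Because $q_3 \le q_2 < 1$, this forces $\nabla\omega = 0$.
\end{proof}

Granting Proposition\,\ref{MainProp}, we now derive the two main theorems.

\begin{proof}[Proof of Theorem\,\ref{MainThm1}]
The manifold $M$ is orientable, has $b_2(M) = 0$ and $\chi(M) = 2$, and has no connected double cover. The hypothesis says that $V \geq \frac{16}{49}\cdot\frac{8\pi^2}{3}$. By (\ref{GB}),
$$ \int_M |W_g^\pm|^2 d\mu_g = 8\pi^2 - 3V \leq \frac{147}{16}V - 3V = \frac{33}{32}\cdot 6V. $$
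So (\ref{Pinch}) holds for both orientations. If $W_g^+$ or $W_g^-$ were not identically zero, Proposition\,\ref{MainProp} and Theorem\,\ref{Simple} would give a K\"ahler metric on $M$, which is impossible since $b_2(M) = 0$. Thus $g$ has constant curvature $1$. As $M$ is orientable, it is the round sphere.
\end{proof}

\begin{proof}[Proof of Theorem\,\ref{MainThm2}]
Assume that $W_g^+ \not\equiv 0$. Condition (\ref{Pinch}) passes to finite covers. By Proposition\,\ref{MainProp} and Theorem\,\ref{Simple}, after passing to a double cover if necessary, $g$ is Hermitian for a complex structure inducing the given orientation. LeBrun \cite{LeBrun-2} proved that a Hermitian Einstein metric on a compact complex surface is K\"ahler--Einstein, or homothetic to the Page metric on $\mathbb{CP}^2\#\overline{\mathbb{CP}^2}$, or homothetic to the Chen--LeBrun--Weber metric on $\mathbb{CP}^2\#2\overline{\mathbb{CP}^2}$.

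It remains to exclude the last two. Put $a = \frac{1}{4\pi^2}\int_M|W_g^+|^2d\mu_g$. By (\ref{GB}), the ratio of the two integrals in (\ref{Pinch}) is $a/(2\chi + 3\tau - 2a)$. The number $a$ is determined by the K\"ahler class of the extremal K\"ahler metric conformal to $g$, and it is computed in \cite[\S\,3]{LeBrun-1} (see \cite{CLW} for the class in the second case). For the Page metric, $2\chi+3\tau = 8$ and
$$ a = \min_{x>0}\frac{4+14x+16x^2+3x^3}{x(6+6x+x^2)} = 2.726\ldots. $$
For the Chen--LeBrun--Weber metric, $2\chi+3\tau = 7$ and $3a = 7.13647\ldots$. The ratios are $1.070\ldots$ and $1.0608\ldots$ respectively, and both exceed $33/32$.
\end{proof}

\begin{rmk}\label{CP2}
Let $g$ be a positive Einstein metric on $\mathbb{CP}^2$ whose Yamabe constant is at least $4/7$ times that of the Fubini--Study metric. Then $g$ is homothetic to the Fubini--Study metric. Indeed, choose the orientation with $b_+ = 0$, so that $2\chi+3\tau = 3$. The hypothesis is $V \geq \frac{16}{49}\cdot 2\pi^2$, and (\ref{GB}) again gives (\ref{Pinch}). Since $b_+ = 0$, we get $W_g^+ \equiv 0$ as above. The claim now follows from Hitchin's theorem that $S^4$ and $\mathbb{CP}^2$, with their standard metrics, are the only half conformally flat positive Einstein manifolds \cite[Theorem\,13.30]{Besse}.
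\end{rmk}

\section{Two key estimates}

In this section $w$ is a positive function of class $C^{2,\alpha}$. Formulas (\ref{Sob}), (\ref{Eta}) and (\ref{Weitz}) involve at most two derivatives of $w$, so they extend to this case by approximation in $C^2$. We put
$$ N = \nabla Q, $$
which is a $1$-form with values in the bundle $S^2_0\Lambda^+$ of trace-free symmetric endomorphisms of $\Lambda^+$.

\subsection{A Bochner inequality:}
The point of the first estimate is that the Weyl curvature enters it only through the tensor $S$ of (\ref{Weitz}).

\begin{lemm}\label{Key-1}
We have
$$ \int_M\big(|\nabla N|^2 + 3\rho|N|^2\big) \leq \frac53\int_M|S|^2 + \frac{3\sqrt3}{2}\int_M|E|\,|N|^2. $$
\end{lemm}

\begin{proof}
By approximation in $C^2$, we may assume that $w$ is smooth. Let $\{e_i\}$ be an oriented orthonormal frame, $N_i = \nabla_iQ$ and $T_{ij} = \langle N_i,N_j\rangle$. Denote by $L_{ij}$ the action on tensors of the skew endomorphism $Z \mapsto \langle e_j,Z\rangle e_i - \langle e_i,Z\rangle e_j$.

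\vspace{1mm}
{\it Step 1: algebraic properties of $N$.}
View $Q$ as a $4$-tensor. Being self-dual and divergence-free, it satisfies the second Bianchi identity. Therefore
$$ \sum_j (L_{kj}\nabla_jQ)_{abcd} = -\nabla_aQ_{kbcd} - \nabla_bQ_{akcd} - \nabla_cQ_{abkd} - \nabla_dQ_{abck} = -2\nabla_kQ_{abcd}, $$
where the divergence terms have been dropped in the first equality. In short,
\begin{equation}\label{Bianchi}
\sum_j L_{kj}N_j = -2N_k.
\end{equation}
For fixed $k$, the three operators $L_{kj}$ $(j \neq k)$ act on $\Lambda^+$ as the unit infinitesimal rotations about three orthogonal axes. Hence $\sum_jL_{kj}L_{kj}^* = 6$ on $S^2_0\Lambda^+$, and (\ref{Bianchi}) gives $4|N_k|^2 \leq 6(|N|^2 - |N_k|^2)$. That is, $|N_k|^2 \leq \frac35|N|^2$, which is the algebraic form of the refined Kato inequality of \cite{GL}.

The frame being arbitrary, the eigenvalues of $T$ lie in $[0,\frac35|N|^2]$, and their sum is $|N|^2$. The sum of their squares is largest for $(\frac35,\frac25,0,0)|N|^2$. So the trace-free part $T_0$ of $T$ satisfies
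\begin{equation}\label{T0}
|T_0|^2 \leq \Big(\frac{13}{25} - \frac14\Big)|N|^4 = \frac{27}{100}|N|^4.
\end{equation}

{\it Step 2: integration by parts.}
Let $F_{ij} = [\nabla_i,\nabla_j]$ be the curvature of $S^2_0\Lambda^+$. Split it as a $2$-form into its self-dual and anti-self-dual parts, $F = F^+ + F^-$, and set $\cF^\pm = \sum_{i,j}\langle N_i,F^\pm_{ij}N_j\rangle$. For $2$-forms we use the norm $|\beta|^2 = \sum_{i<j}|\beta_{ij}|^2$. We have $d^\nabla N = FQ$ and $\sum_i\nabla_iN_i = S$, and
$$ |\nabla N|^2 = |FQ|^2 + \sum_{i,j}\langle\nabla_iN_j,\nabla_jN_i\rangle. $$
Integrating the last term by parts and commuting derivatives, we obtain
$$ \int_M|\nabla N|^2 = \int_M\big(|F^+Q|^2 + |F^-Q|^2 + |S|^2 - \langle{\rm Ric},T\rangle + \cF^+ + \cF^-\big). $$
Stokes' theorem for the $3$-form $\langle N\wedge d^\nabla N\rangle$, with $d^\nabla d^\nabla N = F\wedge N$, gives
$$ \int_M\big(|F^+Q|^2 - |F^-Q|^2\big) = \int_M(\cF^+ - \cF^-). $$
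Since ${\rm Ric} = 3\rho h + E$, these two identities combine to
\begin{equation}\label{Chiral}
\int_M\big(|\nabla N|^2 + 3\rho|N|^2\big) = \int_M\big(|S|^2 + 2|F^+Q|^2 - \langle E,T\rangle + 2\cF^-\big).
\end{equation}

{\it Step 3: the curvature terms.}
The part $F^+$ comes from the block $W_h^+ + \rho I = wQ + \rho I$ of the curvature operator. Take an orthogonal eigenbasis $\omega_1, \omega_2, \omega_3$ of $Q$ with $|\omega_k|^2 = 2$. Then $F^+ = \sum_k(\rho + wq_k)\,\omega_k\otimes L_k$, where $L_k$ is a unit infinitesimal rotation about $\omega_k$. For $\{i,j,k\} = \{1,2,3\}$ we have $|L_kQ|^2 = 2(q_i-q_j)^2$. By (\ref{Diff}) and ${\rm tr}\,S = 0$,
$$ |F^+Q|^2 = 4\sum_k(\rho + wq_k)^2(q_i-q_j)^2 = \frac19\sum_{i<j}(S_i - S_j)^2 = \frac13|S|^2. $$
The part $F^-$ comes from the trace-free Ricci tensor: $F^-_{ij} = \frac12\sum_k(E_{ik}L_{kj} + E_{jk}L_{ik})$. The two terms contribute equally to $\cF^-$, so (\ref{Bianchi}) gives
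$$ \cF^- = \sum_{i,j,k}E_{ik}\langle N_i,L_{kj}N_j\rangle = -2\langle E,T\rangle. $$
The right-hand side of (\ref{Chiral}) is therefore $\int_M(\frac53|S|^2 - 5\langle E,T_0\rangle)$, and (\ref{T0}) completes the proof.
\end{proof}

\subsection{A pointwise estimate for the conformal Laplacian:}
The second estimate is a Hardy inequality whose weight is a Green function of $\cL$. Its constant depends only on the Yamabe constant, and not on $w$. For the round sphere this constant is $1/4\pi^2$, as in the sharp Hardy inequality on $\mathbb R^4$. The proof combines (\ref{Sob}) with two standard devices: the Hardy inequality attached to a positive supersolution, and the IMS localization formula.

\begin{lemm}\label{Key-2}
Assume that $\rho \geq 0$. If $y$ and $f$ are Lipschitz functions with $\cL y \leq f^2$ in the weak sense, then
$$ \max_M y \leq \frac{2}{3V}\,\cH(f). $$
\end{lemm}

\begin{proof}
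Let $\nu \geq 0$ be a smooth function with $\int_M\nu = 1$. The function $\Gamma = w^{-1}(-\Delta_g+2)^{-1}(w^3\nu)$ is positive and of class $C^2$, and $\cL\Gamma = \nu$. Testing the hypothesis against $\Gamma$ gives $\int_M y\nu \leq \int_M\Gamma f^2$. As $\nu$ may be concentrated near any point, it suffices to prove
\begin{equation}\label{Hardy}
\int_M\Gamma f^2 \leq \frac{2}{3V}\,\cH(f).
\end{equation}

First, integration by parts and Young's inequality give
$$ 0 \leq \int_M\frac{f^2}{\Gamma}\,\cL\Gamma \leq \int_M\Big(2|\nabla f|^2 - \frac12f^2|\nabla\log\Gamma|^2 + 2\rho f^2\Big). $$
Since $\rho \geq 0$, it follows that
\begin{equation}\label{Log}
\int_Mf^2|\nabla\log\Gamma|^2 \leq 4\,\cH(f).
\end{equation}

For $\lambda > 0$, define
$$ k_\lambda = \frac{\Gamma}{\Gamma+\lambda}, \qquad K_\lambda = \int_0^\Gamma\frac{\lambda^2\,du}{(u+\lambda)^4}, \qquad \chi_\lambda = \frac{\sqrt{\lambda\Gamma}}{\Gamma+\lambda}. $$
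Then $|\nabla k_\lambda|^2 = \langle\nabla K_\lambda,\nabla\Gamma\rangle$ and $K_\lambda \leq \frac1{3\lambda}$. Also $k_\lambda^2 \leq \Gamma K_\lambda$, by the Cauchy--Schwarz inequality. Using $\rho \geq 0$ again, we get
\begin{equation}\label{kl}
\cH(k_\lambda) \leq \int_MK_\lambda\,\cL\Gamma \leq \frac1{3\lambda}.
\end{equation}
Next, $\nabla\chi_\lambda = \frac{\lambda-\Gamma}{2(\lambda+\Gamma)}\chi_\lambda\nabla\log\Gamma$. Elementary integrations give, at each point of $M$,
$$ \int_0^\infty\chi_\lambda^2\,\frac{d\lambda}\lambda = 1, \qquad \int_0^\infty|\nabla\chi_\lambda|^2\,\frac{d\lambda}\lambda = \frac{|\nabla\log\Gamma|^2}{12}, \qquad \int_0^\infty k_\lambda^2\chi_\lambda^2\,d\lambda = \frac\Gamma6. $$
The first of these implies $\int_0^\infty\chi_\lambda\nabla\chi_\lambda\,\frac{d\lambda}\lambda = 0$. Hence, by (\ref{Log}),
$$ \int_0^\infty\cH(\chi_\lambda f)\,\frac{d\lambda}\lambda = \cH(f) + \frac1{12}\int_Mf^2|\nabla\log\Gamma|^2 \leq \frac43\,\cH(f). $$
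Finally, H\"older's inequality, (\ref{Sob}) and (\ref{kl}) yield
$$ \frac16\int_M\Gamma f^2 \leq \int_0^\infty\|k_\lambda\|_{L^4}^2\|\chi_\lambda f\|_{L^4}^2\,d\lambda \leq \frac1{12V}\int_0^\infty\cH(\chi_\lambda f)\,\frac{d\lambda}\lambda \leq \frac{1}{9V}\,\cH(f), $$
which is (\ref{Hardy}).
\end{proof}

\section{Proof of Proposition\,1.4}

Throughout this section, $(M,g)$ satisfies the hypotheses of Proposition\,\ref{MainProp}. For a positive function $w \in C^{2,\alpha}$, we introduce the Lipschitz functions
$$ \zeta = -q_3, \qquad p = q_1 - q_2. $$
They satisfy $0 \leq p \leq 3\zeta$ and $2|Q|^2 = 3\zeta^2 + p^2$. Our goal is to show that $p$ has no zero. From (\ref{Weitz}) and (\ref{Diff}),
\begin{equation}\label{S}
-S_3 = 6\rho\zeta + 3w\zeta^2 - wp^2, \qquad S_1 - S_2 = 6p(\rho - w\zeta).
\end{equation}

\begin{lemm}\label{Sub}
In the weak sense,
\begin{align}
\Delta\zeta^k &\geq -k\zeta^{k-1}S_3 \qquad (k = 1,2,3), \label{Sub-1}\\
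\Delta p^2 &\leq 4|N|^2 + 12p^2(\rho - w\zeta). \label{Sub-2}
\end{align}
\end{lemm}

\begin{proof}
The function $\zeta_\epsilon = \epsilon\log{\rm tr}\exp(-Q/\epsilon)$ is a smooth, convex, $SO(3)$-invariant function of $Q$, and $\zeta \leq \zeta_\epsilon \leq \zeta + \epsilon\log3$. By convexity and (\ref{Weitz}),
$$ \Delta\zeta_\epsilon^k \geq k\zeta_\epsilon^{k-1}\Delta\zeta_\epsilon \geq -k\zeta_\epsilon^{k-1}\,\frac{\sum_je^{-q_j/\epsilon}S_j}{\sum_je^{-q_j/\epsilon}}. $$
As $\epsilon \to 0$, the weights concentrate on the indices $j$ with $q_j = q_3$, and for these $S_j = S_3$. So the right-hand side converges pointwise and boundedly to $-k\zeta^{k-1}S_3$. This proves (\ref{Sub-1}).

Now $p^2 = 2|Q|^2 - 3\zeta^2$ and $\langle Q,S\rangle = \frac12p(S_1-S_2) - \frac32\zeta S_3$. The case $k = 2$ therefore gives
$$ \Delta p^2 \leq 4|N|^2 + 4\langle Q,S\rangle + 6\zeta S_3 = 4|N|^2 + 2p(S_1-S_2), $$
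and (\ref{Sub-2}) follows from (\ref{S}).
\end{proof}

We next choose the conformal metric. The choice is made so that $h$ is the K\"ahler metric when $g$ is conformally K\"ahler.

\begin{lemm}\label{Gauge}
There is a positive function $w \in C^{2,\alpha}(M)$ such that
$$ \rho = w\zeta t, \qquad \mbox{where}\quad t := \frac{p^2}{9}. $$
For this $w$, we have $\rho \geq 0$ and $0 \leq t \leq \zeta^2 \leq 1$.
\end{lemm}

\begin{proof}
Let $\lambda_1 \geq \lambda_2 \geq \lambda_3$ be the eigenvalues of $W_g^+$, and let $A = -\frac29\lambda_3(\lambda_1-\lambda_2)^2$. This is a nonnegative Lipschitz function. The equation $\rho = w\zeta t$ is equivalent to
\begin{equation}\label{Lich}
-\Delta_gw + 2w = A\,w^{-5}.
\end{equation}
If $A \equiv 0$, then $\lambda_1 \equiv \lambda_2$. In that case (\ref{Sub-1}) with $w = 1$ gives $\Delta_g\zeta \geq 6\zeta$, so that $\zeta \equiv 0$ and $W_g^+ \equiv 0$, contrary to our assumption. Hence $A \not\equiv 0$, and $w_0 = (-\Delta_g+2)^{-1}A$ is positive. For small $\epsilon > 0$, $\epsilon w_0$ is a subsolution of (\ref{Lich}), while a large constant is a supersolution. The method of sub- and supersolutions gives a positive solution $w$, which is of class $C^{2,\alpha}$ by Schauder theory.

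Clearly $\rho \geq 0$ and $t \leq \zeta^2$. By (\ref{S}) and (\ref{Sub-1}),
$$ \Delta\zeta \geq 3w\big(2t(\zeta^2-1) + (\zeta^2 - t)\big), $$
and the right-hand side is positive wherever $\zeta > 1$. Testing against $\max(\zeta-1,0)$ shows that $\zeta \leq 1$.
\end{proof}

We fix this $w$ from now on, and define $\eta$ by (\ref{Eta}). The next two lemmas are the lower and upper bounds announced in $\S$\,1.

\begin{lemm}\label{Lower}
If $p$ vanishes at some point, then $\cH(|N|) \geq \frac{27}{8}V$.
\end{lemm}

\begin{proof}
Since $\rho = w\zeta t$, inequality (\ref{Sub-2}) reads $\Delta t \leq \frac49|N|^2 - 12\rho(1-t)$. Thus
$$ \cL(1-t) \leq \frac49|N|^2 - 10\rho(1-t) \leq \frac49|N|^2. $$
The maximum of $1-t$ is $1$, so Lemma\,\ref{Key-2} gives $1 \leq \frac{2}{3V}\cdot\frac49\,\cH(|N|)$.
\end{proof}

\begin{lemm}\label{Upper}
We have $\eta^2 \leq \frac1{32}$ and
$$ \frac53\int_M|S|^2 \leq \frac{432}{5}\Big(\frac1{32} - \eta^2\Big)V. $$
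\end{lemm}

\begin{proof}
Put $x = \zeta^2$ and write $t = xs$, with $s = 0$ where $\zeta = 0$. Then $x, s \in [0,1]$. Put also
$$ v = \frac{3s-1}{2}, \qquad dm = w^2x\,d\mu_h. $$
In this notation (\ref{S}) becomes $-S_3 = 6wx(t-v)$ and $(S_1-S_2)^2 = 324\,w^2x^2s(1-t)^2$. As $|S|^2 = \frac32S_3^2 + \frac12(S_1-S_2)^2$, we get
\begin{equation}\label{I1}
\frac53\int_M|S|^2 = 90\int_Mx\big[(t-v)^2 + 3s(1-t)^2\big]\,dm.
\end{equation}
We shall bound this by two other integrals.

\vspace{1mm}
{\it Step 1: the Weyl energy.}
We have $\frac16|W_h^+|^2 = \frac14w^2x(1+3s)$ and $\rho^2 = w^2xt^2$. The conformal invariance of $\int|W^+|^2$, together with (\ref{Pinch}) and (\ref{Eta}), gives
\begin{equation}\label{I2}
\int_M\Big[\frac{1+3s}4 - t^2\Big]dm \leq \Big(\frac1{32} - \eta^2\Big)V.
\end{equation}
The integrand is at least $\frac14(1+3s) - s^2 = \frac14(1-s)(1+4s) \geq 0$. Hence $\eta^2 \leq \frac1{32}$.

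\vspace{1mm}
{\it Step 2: the lowest eigenvalue.}
The metric $g = w^{-2}h$ has scalar curvature $12$, which means that $\cL(w^{-1}) = 2w^{-3}$. Expanding this, we find
$$ -\Delta w = 2\rho w - 2w^{-1}(1 + |\nabla w|^2) \leq 2\rho w. $$
Test (\ref{Sub-1}) with $k = 3$ against $w$. Since $\zeta \leq 1$,
$$ 18\int_Mx(t-v)\,dm \leq \int_M(\zeta^3-1)\Delta w \leq 2\int_M(1-\zeta^3)\rho w = 2\int_M\zeta(1-\zeta^3)\,s\,dm. $$
On $[0,1]$ we have $\zeta(1-\zeta^3) \leq 1-\zeta^3 \leq \frac32(1-\zeta^2)$. Therefore
\begin{equation}\label{I3}
\int_M\Big[x(t-v) - \frac{s(1-x)}6\Big]dm \leq 0.
\end{equation}

{\it Step 3: a polynomial inequality.}
We claim that, for all $x, s \in [0,1]$, with $t = xs$ and $v = \frac12(3s-1)$,
\begin{equation}\label{Poly}
x\big[(t-v)^2 + 3s(1-t)^2\big] \leq \frac{24}{25}\Big[\frac{1+3s}4 - t^2\Big] + \frac35\Big[x(t-v) - \frac{s(1-x)}6\Big].
\end{equation}
Let $D$ be $100$ times the right-hand side minus $100$ times the left-hand side. Expanding in powers of $x$,
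\begin{align*}
D &= 24 + 62s + (5 - 230s - 225s^2)x + (804s^2 - 40s)x^2 - 100(1+3s)s^2x^3\\
&= x^2(1-s)(300s^2 - 179s + 29) + (1-x)B,
\end{align*}
where
$$ B = 24 + 62s - (225s^2 + 168s - 29)x + 100(1+3s)t^2. $$
The quadratic $300s^2 - 179s + 29$ is positive, because $179^2 = 32041 < 34800$. Likewise
$$ s(97+272s) - (225s^2 + 168s - 29) = 47s^2 - 71s + 29 $$
is positive, because $71^2 = 5041 < 5452$. Hence
$$ B \geq 24 + 62s - (97+272s)\,t + 100(1+3s)\,t^2. $$
As a quadratic in $t$, the right-hand side is positive, since
$$ 400(1+3s)(24+62s) - (97+272s)^2 = 191 + 832s + 416s^2 > 0. $$
So $D \geq 0$, which is (\ref{Poly}).

Integrating (\ref{Poly}) against $90\,dm$ and using (\ref{I1}), (\ref{I2}) and (\ref{I3}) proves the lemma.
\end{proof}

It remains to compare the two bounds.

\begin{proof}[Proof of Proposition\,\ref{MainProp}]
Write $H = \cH(|N|)$. Kato's inequality and $\rho \geq 0$ give $H \leq \int_M(|\nabla N|^2 + 3\rho|N|^2)$. By (\ref{Sob}) and (\ref{Eta}),
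$$ \frac{3\sqrt3}2\int_M|E|\,|N|^2 \leq \frac{3\sqrt3}2\cdot\sqrt{12V}\,\eta\cdot\frac{H}{2\sqrt V} = \frac92\,\eta H. $$
Lemmas\,\ref{Key-1} and \ref{Upper} then give
$$ \Big(1 - \frac92\eta\Big)H \leq \frac{432}5\Big(\frac1{32} - \eta^2\Big)V, $$
and the factor $1 - \frac92\eta$ is positive because $\eta^2 \leq \frac1{32}$.

Suppose that the largest eigenvalue of $W_g^+$ is multiple at some point. Then $p$ vanishes there, and $H \geq \frac{27}8V$ by Lemma\,\ref{Lower}. It follows that
$$ \frac5{128}\Big(1 - \frac92\eta\Big) \leq \frac1{32} - \eta^2, \qquad \mbox{that is,} \qquad \eta^2 - \frac{45}{256}\,\eta + \frac1{128} \leq 0. $$
But this quadratic has discriminant $(2025 - 2048)/256^2 < 0$, so it is positive for every real $\eta$. This contradiction proves the proposition.
\end{proof}

We close with a comment on the scope of the method.

\begin{rmk}
We do not claim that $4/7$ is optimal; if the round metric is the only positive Einstein metric on $S^4$, then no threshold is needed there at all. The argument above cannot give that much. If $33/32$ is replaced by $1+\delta$, then Step\,1 of Lemma\,\ref{Upper} gives only $\eta^2 \leq \delta$, while the Ricci term in Lemma\,\ref{Key-1} is absorbed only when $\eta < 2/9$. Going beyond $\delta = 4/81$ by this route would require a finer treatment of that term.
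\end{rmk}

\end{document}
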